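# Long-time decay of one-dimensional lattice gases under $K$-body losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late stage of slow $K$-body losses in a lattice gas of hard-core bosons or free fermions, a problem so far solved only for $K\le2$. We first write the loss functional in terms of orthogonal polynomials and show that the Jordan–Wigner string obeys a comparison principle. This confines the density between $t^{-1/(K-1)}$ and $t^{-1/(K(K-1))}$. We then obtain, for every $K$, the exact exponents $K/(K(K-1)+2a^2)$, $1\le a\le K/2$, of modulated initial states. Finally, we prove that three-body losses lead to a $t^{-3/8}$ decay for reflection-symmetric fermionic states, including Fermi seas, and for generic reflection-symmetric states of dilute hard-core bosons, including thermal ones.

## 1 Lossy lattice gases

No trap holds its atoms forever. If the gas is integrable and the losses are slow, it approaches the vacuum through a succession of generalized Gibbs ensembles (GGE), see [1,2,3]. The simplest setting, reviewed by Karevski [4], is a chain of hard-core bosons with nearest-neighbour hopping and Lindblad operators $L_j=\sigma^-_j\cdots\sigma^-_{j+K-1}$ acting at rate $\Gamma$. We treat it together with its fermionic version, $L_j=c_j\cdots c_{j+K-1}$. In both cases the GGE is fixed by the rapidity distribution $\rho(k)\in[0,1]$, which obeys a closed equation $\dot\rho=-\Gamma F[\rho]$. We take this kinetic equation as our starting point, and all our statements concern its solutions.

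For $K=2$ the density $n$ decays as $t^{-1/2}$, or as $t^{-1}$ if the first Fourier mode of $\rho$ vanishes [3,4,5]. For $K\ge3$ the decay has, to our knowledge, only been studied numerically. Riggio, Rosso, Karevski and Dubail [5] expressed $F$ through determinants and observed exponents that depend on the initial state. For Fermi seas of fermions, Perfetto *et al.* [6] reported an exponent close to $0.1$ for $K=4$. For $K=3$ they found a transient exponent $0.25$ and concluded that the late decay is not algebraic, as did [7] in the continuum. Recent work on correlated one-body losses [8,9] shows that the Jordan–Wigner string can change a decay law, so it cannot simply be dropped.

Below we derive bounds valid for all $K$ (Result 1), exact exponents for all $K$ (Result 2), and the three-body law $n\propto t^{-3/8}$ (Results 3 and 4).

### 1.1 Slow losses: the kinetic equation

We write $\int$ for $\int_{-\pi}^{\pi}dk/2\pi$ and set $n=\int\rho$, $\mu=\rho/n$, $\langle f\rangle=\int f\mu$. The supremum norm is $\|\cdot\|$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with time-independent positive constants. Throughout, $K\ge2$.

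Let $e_x(k)=e^{ikx}$ and $(f,g)=\langle\bar fg\rangle$. The GGE is the Gaussian state $\omega$ with $\omega(c_x^\dagger c_y)=n(e_x,e_y)$. Let $\mathcal P$ be the span of $e_0,\dots,e_{K-1}$, let $T$ be the Gram matrix of these functions, and put $\Delta=\det T$. Denote by $\Pi$ the orthogonal projector on $\mathcal P$ and by $\varphi_0=1,\varphi_1,\dots,\varphi_{K-1}$ an orthonormal basis of $\mathcal P$. The inverse Christoffel function [10] is

$$W=\sum_j|\varphi_j|^2=\sum_{x,y=0}^{K-1}e_x\,(T^{-1})_{xy}\,\bar e_y,\qquad W\ge1,\qquad\langle W\rangle=K. \tag{1}$$

Consider $O=c_x^\dagger c_y$ with $r=y-x\ge0$. A loss on a block $\mathcal B$ of $K$ sites contributes $\omega(L^\dagger OL-\frac12\{N,O\})$ to $\Gamma^{-1}\partial_t\omega(O)$. Here $N=L^\dagger L$ projects on the full block, and $\omega(N)=n^K\Delta$.

If $x$ or $y$ lies in $\mathcal B$, then $L^\dagger OL=0$. For $x\in\mathcal B$, Wick's theorem and Cramer's rule give $\omega(NO)=n^K\Delta\sum_{b\in\mathcal B}(T^{-1})_{xb}(e_b,e_y)$. The sum over the $K$ blocks containing $x$ is $n^K\Delta\langle We^{ikr}\rangle$. The terms $\omega(ON)$ with $y\in\mathcal B$ have the same sum, and the remaining products vanish.

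If neither site lies in $\mathcal B$, there is a contribution only for bosons with odd $K$, when the block lies between $x$ and $y$. The string then gives $L^\dagger OL=-NO$. We set $\eta=1$ for bosons with odd $K$, and $\eta=0$ otherwise. After translating the block to $\{0,\dots,K-1\}$, Wick's theorem gives the contribution $-2n^{K+1}\Delta\,(e_x,(1-\Pi)e_y)$. This vanishes for $y\in\mathcal B$, so we may sum over all $x<0\le y$ with $y-x=r$:

$$\sum(e_x,(1-\Pi)e_y)=r\langle e^{ikr}\rangle-\sum_j\int e^{ikr}g_j^-\,\overline{g_j^+},\qquad g_j^\pm=\tfrac12(1\pm\mathcal H)(\varphi_j\mu).$$

Here $\mathcal H$ multiplies the Fourier mode $r$ by $+1$ if $r\ge0$ and by $-1$ otherwise. Let $\Lambda$ multiply it by $|r|$. Since $4\,\mathrm{Re}\,g^-\overline{g^+}=|g^++g^-|^2-|g^+-g^-|^2$, we arrive at

$$F=n^K\Delta\,\big(W\mu-\eta nS\big),\qquad S=W\mu^2+G[\mu],\qquad G[\mu]=-2\Lambda\mu-\sum_j|\mathcal H(\varphi_j\mu)|^2. \tag{2}$$

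This is the functional of [5] in another form. By construction, $S$ has no Fourier mode of order $|r|\le K$.

### 1.2 Rescaled dynamics

Integrating (2) gives $\dot n=-K\Gamma n^K\Delta$. We define a new time $u$ by

$$n=n_0e^{-Ku},\qquad \Gamma t=\int_0^u\frac{du'}{n^{K-1}\Delta}. \tag{3}$$

The shape of the distribution then obeys

$$\partial_u\mu=(K-W)\mu+\eta n\big(W\mu^2+G[\mu]\big). \tag{4}$$

Put $P_u=\int_0^uW\,du'$, a trigonometric polynomial of degree at most $K-1$. For $\eta=0$ one has $\mu_u=\mu_0e^{Ku-P_u}$, so (4) is an autonomous ordinary differential equation for $P$ modulo constants. For both values of $\eta$, the absence of low modes in $S$ gives

$$\frac{d}{du}\log\Delta=\int W\partial_u\mu=-\langle(W-K)^2\rangle\le0. \tag{5}$$

For $\eta=0$ the flow is a continuous, time-reversed version of the multiplicative algorithm of optimal design [11], where the analogous monotonicity is well known.

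## 2 General theory: comparison principle

### 2.1 The string term

The kernel of $\mathcal H$ is $\gamma(\theta)=1+i\cot(\theta/2)$, and $-2\Lambda f(k)=\mathrm{PV}\!\int(f(k')-f(k))|\gamma(k-k')|^2$. For $\psi\in\mathcal P$ define the linear operator

$$J_\psi[f](k)=\mathrm{PV}\!\int\Big(f(k')\,|\gamma(k-k')-\bar\psi(k')|^2-f(k)\,|\gamma(k-k')|^2\Big),$$

where the integral is over $k'$. It equals $-2\Lambda f-2\,\mathrm{Re}\,\mathcal H(\psi f)+\int|\psi|^2f$. Expanding $\psi$ on the $\varphi_j$ and completing the square gives

$$G[f](k)=\min_{\psi\in\mathcal P}J_\psi[f](k). \tag{6}$$

This formula extends $G$ to unnormalized $f$ as a translation-covariant operator, homogeneous of degree one, with $G[1]=-K$. It is a nonlocal Bellman operator, of the kind studied in [12]. We need three of its properties.

**Comparison.** If $f\ge0$ and $f(k)=0$, then $J_\psi[f](k)\ge0$ for every $\psi$. Hence

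$$f\ge g,\quad f(k)=g(k)\quad\Longrightarrow\quad G[f](k)\ge G[g](k). \tag{7}$$

**Lower bound.** For real $Q\in C^2$,

$$G[e^{-Q}]\ge-C_K\,\ell^{-1}e^{-Q},\qquad\ell^{-1}=1+\|Q'\|+\|Q''\|^{1/2}. \tag{8}$$

To see this, let $f=e^{-Q}$. The region $|k-k'|>\ell$ contributes at least $-Cf(k)/\ell$ to $J_\psi[f](k)$. On the remaining arc, $f\asymp f(k)$, $|f'|\lesssim f(k)/\ell$ and $|f''|\lesssim f(k)/\ell^2$. Let $b$ be the maximum of $|\psi|$ on the arc. Equivalence of norms for polynomials of degree below $K$ in $(e^{ik'}-e^{ik})/\ell$ gives $|\psi'|\lesssim b/\ell$ there, and $\int_{\rm arc}|\psi|^2\gtrsim\ell b^2$. The arc therefore contributes at least $f(k)(-C/\ell-Cb+\ell b^2/C)$. Minimizing over $b$ proves (8).

**Weak bound.** Since $\mathcal H$ is unitary, $\int\sum_j|\mathcal H(\varphi_j\mu)|^2=\int W\mu^2\le K\|\mu\|$. The second difference of $f$ with step $\theta$ has $L^1$ norm at most $\min(4\|f\|_1,\theta^2\|f''\|_1)$, whence $\|\Lambda f\|_1\lesssim(\|f\|_1\|f''\|_1)^{1/2}$. Thus

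$$\Big|\int fS\Big|\le C_K\|\mu\|\,\mathcal N(f),\qquad\mathcal N(f)=\|f\|+(\|f\|_1\|f''\|_1)^{1/2}.$$

For a smooth $\phi$, set $f_u=\phi\,e^{K(u_1-u)-P_{u_1}+P_u}$. Equation (4) gives $\frac{d}{du}\int f_u\mu_u=\eta n\int f_uS$, so that

$$\Big|\int\phi\,\mu_{u_1}-\int f_{u_0}\mu_{u_0}\Big|\le C_K\int_{u_0}^{u_1}n\,\|\mu_u\|\,\mathcal N(f_u)\,du. \tag{9}$$

### 2.2 Existence and a priori bounds

We assume $0\le\rho_0\le1$ and $n_0>0$, with $\rho_0$ measurable if $\eta=0$ and smooth if $\eta=1$.

Let first $\eta=1$, and work in the algebras with norm $\sum_r(1+|r|)^\nu|\hat f_r|$. There $-\Lambda$ generates contractions, and the other terms of (4) are locally Lipschitz while $T$ is invertible. They are bounded linearly in this norm once $T^{-1}$ and the $\nu=0$ norm are controlled. A unique smooth solution thus exists as long as these two quantities stay bounded. We control them by following extrema in $k$.

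At a negative minimum $-b$ of $\mu$, the optimal $\psi$ gives $G[\mu]=J_\psi[\mu+b]-bJ_\psi[1]\ge-Cb$, with $C$ locally bounded in time. By Gronwall's lemma, $\mu\ge0$. At a zero of $\mu$, (6) gives $\partial_u\mu>0$. Therefore $\mu>0$ for $u>0$.

At a maximum of $\rho$, (7) gives $\partial_u\rho\le-W\rho(1-\rho)-Kn\rho$. Hence $\|\rho\|<1$ for $u>0$, and $W\ge1$ yields $\|\rho\|\lesssim e^{-u}$. At the same point, $\partial_u\log\mu\le K-\min W+K\|\rho\|$. Consequently

$$\|\mu_u\|\lesssim\exp\int_0^u(K-\min W)\,du'\le e^{(K-1)u}. \tag{10}$$

For $\eta=0$ this bound is immediate.

Next we use Heine's formula, $K!\,\Delta=\int\prod_i\mu(k_i)\prod_{i<j}|e^{ik_i}-e^{ik_j}|^2$. For $C_K$ large enough, $K$ independent samples of $\mu$ are pairwise separated by $1/(C_K\|\mu\|)$ with probability at least $1/2$. Therefore

$$\Delta\gtrsim\|\mu\|^{-K(K-1)}. \tag{11}$$

So $T^{-1}$ and $W$ are bounded on bounded intervals of $u$, which settles global existence for $\eta=0$.

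For $\eta=1$, let $R=\max_k\log[\mu(k+h)/\mu(k)]\ge0$. At the maximizing point, (7) and homogeneity show that $G[\mu]/\mu$ is no larger at $k+h$ than at $k$. Also $\rho(k+h)-\rho(k)\le R\,\rho(k+h)$ there. It follows that $dR/du\le|h|\,\|\partial_kW\|+\|W\rho\|R$. Letting $h\to0$, we find that $\lambda=\|\partial_k\log\mu\|$ satisfies, in integrated form,

$$d\lambda/du\le\|\partial_kW\|+\|W\rho\|\,\lambda. \tag{12}$$

Thus $\mu$ stays Lipschitz, which bounds $\sum_r|\hat\mu_r|$, and the solution is global.

### 2.3 Universal bounds on the density

Equations (3), (10) and (11) give $\Gamma t\lesssim e^{K^2(K-1)u}$, which bounds $n$ from above.

In the other direction, $\mathrm{tr}\,T=K$ implies $\Delta\le1$. Equality holds exactly when the Fourier modes $1,\dots,K-1$ of $\mu$ vanish, and we then call $\mu$ *flat*. These modes obey $\partial_u\langle e_r\rangle=\langle(K-W)e_r\rangle$, and $K-W$ vanishes with them. Flat data therefore stay flat. All other data have $\Delta\le\Delta(0)<1$ by (5).

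Let now $\eta=0$, and let $\mu_0$ be non-flat and positive on some interval. Then $P_u$, modulo constants, tends to infinity. Otherwise, by (5) and LaSalle's principle, it would have a limit point at which $W\equiv K$. There $\mathrm{tr}\,T^{-1}=\int W=K=\mathrm{tr}\,T$, so $T$ would be the identity, contradicting $\Delta\le\Delta(0)<1$.

If moreover $\mu_0$ is continuous and positive, $\mu_u$ concentrates along subsequences on the global minima of a nonconstant trigonometric polynomial of degree at most $K-1$. There are at most $K-1$ such points, so $\Delta\to0$. Since $d(n^{1-K})/dt=K(K-1)\Gamma\Delta$, we obtain the following.

**Result 1.** *For every $K\ge2$, for bosons and for fermions,*

$$\big[n_0^{1-K}+K(K-1)\Gamma t\big]^{-\frac1{K-1}}\le n(t)\le C\,(\Gamma t)^{-\frac1{K(K-1)}},$$

*with $C$ depending on $K$ and $\rho_0$. The lower bound is attained at a time $t>0$ if and only if $\rho_0$ is flat. If $\eta=0$ and $\rho_0$ is continuous, positive and not flat, then $t^{1/(K-1)}n(t)\to\infty$.*

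For $K=2$ the two bounds are the two known decay laws.

## 3 Exact decay laws

### 3.1 Modulated distributions

Let $\rho_0$ be smooth, even and of period $2\pi/p$, where $p$ is an integer with $K/2\le p<K$. Put $a=K-p$ and $m=\langle\cos pk\rangle$, and assume $m_0\neq0$. A shift by $\pi/p$ lets us take $m_0>0$. If $\eta=0$ we also assume that, after this shift, $\rho_0(0)>0$. The profiles $(1-\cos pk)/2$ used in [5] belong to this class.

The symmetries are preserved by the flow. The matrix $T$ splits into $a$ blocks $\left(\begin{smallmatrix}1&m\\m&1\end{smallmatrix}\right)$ and $K-2a$ unit entries. Hence $\Delta=(1-m^2)^a$, and $m$ increases by (5). Moreover,

$$Ku-P_u=au-E-B\,(1-\cos pk),\qquad E'=a\,\frac{1-m}{1+m},\qquad B'=\frac{2am}{1-m^2}\le\frac a{1-m},$$

where primes now denote $d/du$ and $E(0)=B(0)=0$.

Since $K-W\le a$, (10) gives $\|\mu\|\lesssim e^{au}$. Any probability density satisfies $\langle1-\cos pk\rangle\gtrsim\|\mu\|^{-2}$, so

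$$1-m\gtrsim e^{-2au},\qquad B\lesssim e^{2au}. \tag{13}$$

For the reverse bounds, let first $\eta=1$. Applying (7) and (8) at the minimum of $\mu e^{P_u-Ku}$ gives

$$\frac{d}{du}\log\min_k\big(\mu e^{P_u-Ku}\big)\ge-Cn(1+B).$$

The right-hand side is integrable, because odd $K$ implies $2a<K$. Since $\mu>0$ at $u=1$, we get $\mu\gtrsim e^{Ku-P_u}$ for $u\ge1$. For $\eta=0$ the same bound holds near $k=0$ by assumption. Integrating over $k$ gives, in both cases,

$$1+B\gtrsim e^{2au-2E}. \tag{14}$$

Now $E'\le a(1-m_0)/(1+m_0)<a$, so $B$ grows exponentially. Since $m$ increases, $B\le au/(1-m)$. Hence $1-m$ is integrable and $E$ is bounded. Then (13) and (14) give $B\asymp e^{2au}$, and for a sufficiently large fixed $w$,

$$e^{2au}\lesssim B(u)-B(u-w)\le\frac{aw}{1-m(u)}.$$

Thus $1-m\asymp e^{-2au}$ and $\Delta\asymp e^{-2a^2u}$. Inserting this in (3) gives the exponent.

**Result 2.** *For these initial states, at any density, for bosons and for fermions,*

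$$n(t)\asymp(\Gamma t)^{-\alpha}\quad(t\to\infty),\qquad\alpha=\frac K{K(K-1)+2(K-p)^2}.$$

For $K=2$ this is the known value $1/2$. The next values are $3/8$ for $K=3$, then $2/7$ and $1/5$ for $K=4$, and $5/22$ and $5/28$ for $K=5$.

### 3.2 Three-body losses of fermions

For $K=3$ the modulation can be removed. Let $\rho_0$ be even and not flat. We assume that it is either positive and $C^1$, or a Fermi sea, that is, the indicator of $|k|\le k_F$ with $0<k_F<\pi$. The variable $X=\cos k$ ranges over $[X_-,1]$, where $X_-=-1$ or $\cos k_F$.

Put $m=\langle X\rangle$, $v=\langle(X-m)^2\rangle$ and $q=\langle1-X^2\rangle$. The functions $1$, $X-m$ and $\sin k$ form an orthogonal basis of $e^{-ik}\mathcal P$, so

$$W=1+\frac{(X-m)^2}v+\frac{1-X^2}q,\qquad\Delta=4vq. \tag{15}$$

Therefore $P_u=AX^2-2BX+\text{const}$, with

$$A'=\frac1v-\frac1q,\qquad B'=\frac mv,\qquad A(0)=B(0)=0. \tag{16}$$

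These formulas also hold for bosons. For fermions they define a planar flow, and $|P|:=|A|+|B|\to\infty$ by Section 2.3.

In the half-plane $A\ge0$ one has $v/q\to0$ as $|P|\to\infty$. Indeed, along subsequences convexity makes $\mu$ concentrate at a single value of $X$, with exponentially small weight outside any neighbourhood of it. If this value is not $\pm1$, the claim is clear. If it is $1$, put $y=1-X$. For every $\epsilon>0$ we have $\langle y^2\rangle\le\epsilon\langle y\rangle$ up to an exponentially small term, while $\langle y\rangle\gtrsim\|\mu\|^{-2}\gtrsim|P|^{-2}$. Since $v\le\langle y^2\rangle$ and $q=2\langle y\rangle-\langle y^2\rangle$, the claim follows. The value $-1$ is symmetric.

By (16), only two possibilities remain: (i) $A\to+\infty$, or (ii) $A<0$ at all late times.

#### 3.2.1 The exceptional orbit

We start with (ii). For $A\le0$ and $B\ge1$ we claim that $\langle y^2\rangle\lesssim B^{-2}$. On $X\ge0$ the weight is comparable to $e^{-2By}dk$ times a decreasing function of $y$, so Chebyshev's integral inequality gives the bound there. For $|k|\le\pi/2$ one has $\mu(\pi-k)\lesssim e^{-4BX}\mu(k)$. The weight of $X<0$ is thus at most a constant times $e^{-2B}+\langle y^2\,\mathbf 1_{X\ge0}\rangle$, which proves the claim.

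A large $B$ would then give $B'\gtrsim B^2$ and a blow-up at finite $u$, which Section 2.2 excludes. So $B$ is bounded above. For positive data the mirror argument bounds it below. For a Fermi sea, $m>0$ whenever $B\ge0$, so $B$ stays nonnegative. In all cases $B$ is bounded and $A\to-\infty$.

For a Fermi sea this forces $m\to1$, and then $B'\ge m$ is a contradiction. Fermi seas therefore belong to case (i).

For positive data, Laplace's method at $k=0$ and $k=\pi$ gives

$$m=\tanh(2B+\beta)+O(|A|^{-1/2}),\qquad2|A|q=1+O(|A|^{-1/2}),$$

where $e^{2\beta}=\rho_0(0)/\rho_0(\pi)$. Since $B'=m/v$, boundedness of $B$ requires $B\to-\beta/2$. Then $m\to0$, $v\to1$ and $(|A|^{1/2})'=|A|^{1/2}+O(1)$. Hence $|A|e^{-2u}$ has a positive limit, and $\Delta\sim2/|A|$.

This case occurs on at most one orbit of the plane. Indeed, $dB/d\log|A|=|A|qm/(v-q)$ converges, locally uniformly and together with its $B$-derivative, to $\frac14\sinh(4B+2\beta)$. Two distinct solutions near $-\beta/2$ therefore move apart.

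Case (ii) also cannot occur if $\rho_0$ is a strictly increasing function of $X$, as it is in a thermal state. Then $B$ increases from $0$, whereas $-\beta/2<0$.

#### 3.2.2 Escape from the edges

In case (i), $\mu\propto\mu_0e^{-A(X-X_c)^2}$ with $X_c=B/A$. In the time $s=\log A$,

$$\frac{dX_c}{ds}=m-X_c+\frac{mv}{q-v}. \tag{17}$$

We must show that $X_c$ does not remain attached to an end of the interval. Let $z_+=\sqrt A\,(1-X_c)$ and $z_-=\sqrt A\,(X_c-X_-)$, and put $y_+=1-X$ and $y_-=X-X_-$. Then

$$\frac{dz_\pm}{ds}=-\frac{z_\pm}2+\sqrt A\,\Big(\langle y_\pm\rangle\mp\frac{mv}{q-v}\Big). \tag{18}$$

Suppose first that $X_c\in[X_-,1]$. Since $dX/\sqrt{1-X^2}$ is a doubling measure, $\langle(X-X_c)^2\rangle\lesssim1/A$ and $q\gtrsim A^{-1/2}$. Thus, at late times and for some constant $C_0$,

$$|dX_c/ds|\le C_0A^{-1/2},\qquad dz_\pm/ds\ge z_\pm/2-C_0. \tag{19}$$

It remains to bound $dz_\pm/ds$ below by a positive constant when $z_\pm\le2C_0+2$ and $A$ is large.

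At a Fermi edge, $v\lesssim1/A$ and $q\asymp1$, so the last term in (18) tends to zero. Very negative $z_-$ are then handled by the term $-z_-/2$. For bounded $z_-$, the quantity $\sqrt A\langle y_-\rangle$ approaches the mean of the weight $e^{-(\zeta-z_-)^2}$ on $\zeta>0$. This mean exceeds $\max(z_-,0)$, as required.

The band edges $X=\pm1$ are symmetric, so consider $z=z_+$. The ratio $\langle y_+^2\rangle/\langle y_+\rangle$ increases with $z$, its derivative being proportional to a variance. It is therefore $O(A^{-1/2})$ for all $z\le0$, and there $dz/ds\ge|z|/2-C$.

For bounded $z$, the variable $\zeta=\sqrt A\,y_+$ has limiting weight $\zeta^{-1/2}e^{-(\zeta-z)^2}$ on $\zeta>0$. Let $M(z)$ and $V(z)$ be its mean and variance. An integration by parts gives $V+M^2=zM+\frac14$, so

$$\frac{dM}{dz}=2V=2zM+\frac12-2M^2. \tag{20}$$

Uniformly for bounded $z$, equation (18) becomes

$$\frac{dz}{ds}=M-\frac V{2M}-\frac z2+o(1)=\frac{\Psi(z)}{2M}+o(1),\qquad\Psi=3M^2-2zM-\frac14.$$

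We now show that $\Psi>0$ on the whole real line. At a zero of $\Psi$, (20) gives

$$z=\frac{3M}2-\frac1{8M},\qquad\frac{d\Psi}{dz}=\frac3M\Big(M^2-\frac1{12}\Big)\Big(M^2-\frac14\Big).$$

The values $M^2=1/12$ and $M^2=1/4$ correspond to $z=0$ and $z=1/2$. Any zero in $(0,\frac12)$ thus has negative slope, and any zero outside $[0,\frac12]$ has positive slope. As $z\to-\infty$, $M\sim1/(4|z|)$ and $\Psi\to1/4$. It is therefore enough to check that $\Psi(0)>0$ and $\Psi(\frac12)>0$.

In terms of Euler's function, $M(0)=\Gamma(3/4)/\Gamma(1/4)=0.337\ldots>1/3$, so $\Psi(0)>0$. The polynomial $h=\frac13+\frac5{18}z+\frac19z^2$ is a subsolution of (20) on $[0,\frac12]$, because

$$2zh+\frac12-2h^2-\frac{dh}{dz}=\frac2{27}z+\frac{41}{162}z^2+\frac8{81}z^3-\frac2{81}z^4\ge0.$$

Hence $M(\frac12)>h(\frac12)=\frac12$, and $\Psi(\frac12)=(M-\frac12)(3M+\frac12)>0$.

#### 3.2.3 Late times

Since $z_++z_-\to\infty$, only one edge matters at a time. We have shown that $\min(z_+,z_-)$ eventually exceeds $2C_0+2$. By (19) it then grows at least as a multiple of $e^{s/2}=\sqrt A$, and $X_c$ converges to an interior point $\cos k_*$. Laplace's method now gives

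$$\delta:=\sqrt A\,|m-X_c|+|2Av-1|=O(A^{-1/2}). \tag{21}$$

Hence $(\sqrt A)'=\sqrt A+O(1)$, so $A\sim A_*e^{2u}$ with $A_*>0$, and $\Delta\sim2\sin^2k_*/A$. Equation (3) yields

$$n(t)\sim n_0^{1/4}\left(\frac{A_*}{16\sin^2k_*\;\Gamma t}\right)^{3/8}. \tag{22}$$

In case (ii), $\Delta e^{2u}$ also has a positive limit, so the exponent is the same.

**Result 3.** *For fermions with $K=3$, let $\rho_0$ be a Fermi sea with $0<k_F<\pi$, or an even, positive, non-flat $C^1$ function. Then $(\Gamma t)^{3/8}n(t)$ converges to a positive constant. The distribution splits into two Gaussian peaks of equal weight, with widths proportional to $t^{-1/8}$. They sit at $\pm k_*$ with $0<k_*<\pi$, except in case (ii), where they sit at $0$ and $\pi$. Fermi seas and thermal states at finite positive temperature belong to case (i).*

The late decay from a Fermi sea is thus algebraic, contrary to the conclusion drawn from numerics in [6].

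The following remark is heuristic and is not used elsewhere. A Taylor expansion of (20) gives $M(\frac12)\simeq0.52$, so $\Psi$ nearly vanishes at $z=\frac12$ and the flow is very slow there. An exact zero at this point would have $V=\frac14$, $A\propto e^{4u}$ and $\Delta\propto A^{-3/2}$, hence $n\propto t^{-1/4}$. This bottleneck suggests an explanation for the slowly drifting exponent $0.25$ of [6].

### 3.3 Three-body losses of hard-core bosons

We finally restore the string. Fix a smooth, even, positive shape $\bar\mu_0$ whose fermionic evolution belongs to case (i), with limits $A_*$ and $k_*$. Consider bosons with a smooth even shape $\mu_0$ such that $\|\mu_0-\bar\mu_0\|_{C^1}<\epsilon$ and $n_0<\epsilon$. We define $A$, $B$, $X_c$ and $\delta$ by (16) and (21), using the bosonic moments. We shall choose first a large time $U$ and then a small $\epsilon$.

**Finite times.** On $[0,U]$, (10) and (11) bound $\mu$, $1/v$ and $1/q$ uniformly for small $\epsilon$. Apply (9) with $u_0=0$ and $\phi=1,X,X^2$. It shows that $(A,B)$ solves the fermionic planar system of $\bar\mu_0$ up to an error $O_U(\epsilon)$. By Gronwall's lemma, $A,B,m,v,q$ converge to their fermionic values as $\epsilon\to0$, uniformly on $[0,U]$. The fermionic $\delta$ is $O(e^{-u})$. For large $U$ and small $\epsilon$ we therefore have

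$$\delta(u)\le e^{-u/10}\qquad\text{for }U/3\le u\le u_1, \tag{23}$$

at least with $u_1=U$.

Assume now that (23) holds for some $u_1\ge U$. We will show that $\delta(u_1)\le Ce^{-u_1/5}$. From here on, constants are independent of $U$ and $u_1$, provided $\epsilon$ is small enough in terms of $U$.

**Consequences of (23).** As long as $A\asymp e^{2u}$ and $X_c$ stays near $\cos k_*$, equations (16), (17) and (23) give

$$A'/A=2+O(e^{-u/10}),\qquad X_c'=O(e^{-11u/10}). \tag{24}$$

The integrals of these errors from $U/3$ are small, so both conditions persist up to $u_1$. Rewriting (15) as

$$W=2+\frac vq-\frac{2m}q(X-m)+\Big(\frac1v-\frac1q\Big)(X-m)^2,$$

we get $\|W\|\lesssim e^{2u}$ and $\min W\ge2-Ce^{-2u}$. These two bounds also hold on $[0,U/3]$, by closeness to the fermionic solution. Then (10) gives $\|\mu_u\|\lesssim e^u$, so $\|W\rho\|\le Cn_0\le1$. Since $\|\partial_kW\|\le2\|W\|$, equation (12) gives

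$$\|\partial_k\log\mu_u\|\lesssim e^{2u}. \tag{25}$$

**Improvement of (23).** The idea is to restart the evolution at a time $u_0$ late enough for the string to be negligible, but early enough for $\mu_{u_0}$ to be constant on the scale of the final peaks. The choice $u_0=2u_1/5$ does both.

Write $A_1=A(u_1)$, $X_1=X_c(u_1)$ and $\xi=\sqrt{A_1}\,(X-X_1)$. For $u_0\le u<u_1$,

$$P_{u_1}-P_u=a_u(X-\tilde X_u)^2+w_u,\qquad a_u=A_1-A(u),\qquad\tilde X_u-X_1=\frac{A(u)}{a_u}\big(X_1-X_c(u)\big).$$

The bounds above imply

$$a_u\gtrsim A_1\min(1,u_1-u),\qquad w_u\ge2(u_1-u)-C,\qquad\sqrt{A_1}\,|\tilde X_u-X_1|\lesssim e^{9u/10-u_1}.$$

We apply (9) with $\phi=\xi^j$, $j=0,1,2$. For $\tilde X$ in a compact subset of $(-1,1)$, rescaling gives $\mathcal N\big((X-\tilde X)^je^{-a(X-\tilde X)^2}\big)\lesssim(1+a)^{-j/2}$. Hence $\mathcal N(f_u)\lesssim e^{u_1-u}A_1/(1+a_u)$, and the right-hand side of (9) is at most

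$$C\int_{u_0}^{u_1}e^{u_1-3u}\frac{A_1}{1+a_u}\,du\lesssim e^{u_1-3u_0}+u_1e^{-2u_1}\lesssim e^{-u_1/5}.$$

In the main term $\int f_{u_0}\mu_{u_0}$ we have $a_{u_0}/A_1=1+O(e^{-6u_1/5})$, and the Gaussian is centred at $\xi=O(e^{-16u_1/25})$. By (25), $\log\mu_{u_0}$ has slope $O(e^{2u_0-u_1})=O(e^{-u_1/5})$ in the variable $\xi$ near the peaks. Away from the peaks its total variation, $O(e^{4u_1/5})$, is negligible against $a_{u_0}\asymp e^{2u_1}$. Laplace's method therefore gives, with $Z$ independent of $j$,

$$\langle\xi^j\rangle_{u_1}=Z\,\big(\kappa_j+O(e^{-u_1/5})\big)+O(e^{-u_1/5}),\qquad(\kappa_0,\kappa_1,\kappa_2)=(1,0,\tfrac12).$$

The case $j=0$ fixes $Z=1+O(e^{-u_1/5})$. The other two give $\delta(u_1)\le Ce^{-u_1/5}$.

For large $U$ this is strictly stronger than (23). By continuity, (23) holds for all $u_1$. Then (24) shows that $Ae^{-2u}$ has a positive limit and that $X_c$ has an interior limit, and (22) follows with these limits. The same estimate, with $\phi$ a smooth compactly supported function of $\xi$, shows that the peaks are Gaussian.

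It remains to see which shapes are covered. The shapes proportional to $\bar\mu_0e^{-AX^2+2BX}$ make up the phase plane of (16). All of them belong to case (i), apart from at most one orbit and one flat point. Case (i) is therefore dense.

**Result 4.** *For hard-core bosons with $K=3$ there is a $C^1$-open and dense set of smooth, even, positive shapes $\mu_0$ with the following property. For all sufficiently small $n_0$, the solution starting from $n_0\mu_0$ splits into two Gaussian peaks, and $(\Gamma t)^{3/8}n(t)$ converges to a positive constant. The threshold on $n_0$ is locally uniform in $\mu_0$. In particular, the conclusion holds for thermal states at any fixed finite positive temperature and small enough fugacity.*

The last statement follows by taking for $\bar\mu_0$ the Boltzmann distribution at that temperature.

## 4 Conclusions

We have extended the analytical theory of the late-time decay from two-body to $K$-body losses. The two laws $t^{-1}$ and $t^{-1/2}$ are the $K=2$ case of universal bounds, and $1/2$ is the first member of a family of exact exponents. For three-body losses the exponent is $3/8$. It comes from the splitting of the rapidity distribution into two counter-propagating peaks, a strongly non-thermal state. In all the cases solved here, the Jordan–Wigner string leaves the exponent unchanged and produces no logarithmic correction, in contrast with the model of [9].

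Several situations remain open, and there we have only the bounds of Result 1. They include dense unmodulated bosons with $K=3$, states without reflection symmetry, and unmodulated states with $K\ge4$. For bosons with odd $K$ we have also assumed smooth initial data. We have not addressed the accuracy of the GGE description at finite $\Gamma$.

## References

[1] F. Lange, Z. Lenarčič and A. Rosch, Phys. Rev. B **97**, 165138 (2018).

[2] I. Bouchoule, B. Doyon and J. Dubail, SciPost Phys. **9**, 044 (2020).

[3] D. Rossini, A. Ghermaoui, M. Bosch Aguilera, R. Vatré, R. Bouganne, J. Beugnon, F. Gerbier and L. Mazza, Phys. Rev. A **103**, L060201 (2021).

[4] D. Karevski, *Open extended quantum systems*, arXiv:2412.06453.

[5] F. Riggio, L. Rosso, D. Karevski and J. Dubail, *Effects of atom losses on a one-dimensional lattice gas of hardcore bosons*, arXiv:2307.02298.

[6] G. Perfetto, F. Carollo, J. P. Garrahan and I. Lesanovsky, *Quantum reaction-limited reaction-diffusion dynamics of annihilation processes*, arXiv:2305.06944.

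[7] H. Lehr, I. Lesanovsky and G. Perfetto, *Reaction-diffusion dynamics of the weakly dissipative Fermi gas*, arXiv:2502.18246.

[8] A. Marché, H. Yoshida, A. Nardin, H. Katsura and L. Mazza, *Open quantum spin chains with non-reciprocity: a theoretical approach based on the time-dependent generalized Gibbs ensemble*, arXiv:2601.08606.

[9] R. Daraban, A. Safavi-Naini, J. Schachenmayer and M. Maghrebi, *Universal dynamics from a single-particle dark state*, arXiv:2605.16494.

[10] B. Simon, *Orthogonal Polynomials on the Unit Circle*, American Mathematical Society (2005).

[11] S. D. Silvey, D. M. Titterington and B. Torsney, Commun. Statist. Theory Methods **7**, 1379 (1978).

[12] L. Caffarelli and L. Silvestre, Comm. Pure Appl. Math. **62**, 597 (2009).
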